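\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\pe}{\mathcal{P}}
\newcommand{\dep}{\mathcal{DP}}
\newcommand{\qu}{\mathcal{Q}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\se}{\mathbf{S}}
\newcommand{\ce}{\mathbf{C}}
\newcommand{\ke}{\mathbf{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exa}[prop]{Example}
\title{Classification of Poincar\'e dualities for strict polynomial functors}
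\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that the Ext--groups out of a strict polynomial functor satisfy Poincar\'e duality if and only if the functor is a direct sum of tensor products of Frobenius twisted projectives, all of the same Eilenberg--MacLane degree. We also classify the fractional Calabi--Yau objects of the derived category, and the exact functors whose left and right derived adjoints differ by a shift.
\end{abstract}

\section{Introduction}
Let $\pe_d$ be the category of strict polynomial functors of degree $d$ over a field of characteristic $p>0$, and let $(-)^{\#}$ be the Kuhn duality. We call a nonzero $P\in\pe_d$ a {\em Poincar\'e functor of dimension $n$} if for all integers $s$ there are isomorphisms, natural in $F\in\pe_d$,
\[\Ext^s_{\pe_d}(P,F)\simeq\Ext^{n-s}_{\pe_d}(P,F^{\#})^*.\]
Cha\l upnik proved that the two derived adjoints to the Frobenius twist differ by a shift [C1, Th.~2.1]. He deduced that the twists of tensor powers and of simple projectives are Poincar\'e functors [C1, Th.~3.2]. In [C2] he obtained the duality for simple functors again, this time from the Serre functor, which had been described by Krause [Kr]. There he also showed that certain categories attached to the twists of simple projectives are Calabi--Yau [C2, Th.~5.1].

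These results give sufficient conditions for duality. Here we replace each of them by a classification. Our main result (Theorem~3.1) says that the Poincar\'e functors of dimension $n$ are exactly the nonzero direct sums of functors
\[P_0\ot P_1^{(1)}\ot P_2^{(2)}\ot\cdots,\qquad P_i\in\pe_{a_i}\mbox{ projective},\qquad n=2\sum_i(p^i-1)a_i.\]
That these functors satisfy duality follows quickly from [C1] or [C2, Th.~2.2]. The substance of the theorem is that no others do, even if one asks only for equality of dimensions. For simple functors we get a criterion in terms of $p$--cores (Corollary~3.2).

In Section 4 we find all complexes on which some positive power of the Serre functor acts as a shift. They form Calabi--Yau categories, one for each possible dimension (Theorems~4.1 and 4.3). Calabi--Yau objects of the BGG category $\mathcal O$ were studied in a similar spirit by Mazorchuk [Ma]. In Section 5 we determine all exact functors into $\pe_d$ whose derived adjoints differ by a shift (Theorem~5.1), and all precomposition functors with this property (Theorem~5.2). The main tool throughout is a relation between the Serre functor and the Eilenberg--MacLane degree (Theorem~2.5).

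\section{Shift and Eilenberg--MacLane degree}
We fix a field $\ka$ of characteristic $p>0$ and an integer $d\geq1$. Vector spaces, algebras and modules are finite dimensional. Derived categories are bounded and graded cohomologically. We write $I^d,S^d,\Gamma^d$ for the tensor, symmetric and divided powers, $I^{(i)}$ for the $i$th Frobenius twist, and
\[F^{(i)}:=F\circ I^{(i)},\qquad F_U(V):=F(U\ot V),\qquad F^{\#}(V):=F(V^*)^*.\]
The functor $F\mapsto F_{U^*}$ is adjoint on both sides to $F\mapsto F_U$.

For a sequence $\mu=(\mu_1,\ldots,\mu_r)$ of nonnegative integers, let $\pe_\mu$ be the category of strict polynomial functors in $r$ variables which have degree $\mu_j$ in the $j$th variable (see [FS, FFSS]). It is the module category of a tensor product of Schur algebras, and has finite global dimension. Its simple objects are self--dual and absolutely simple. Its indecomposable projectives are the external tensor products of indecomposable projectives in one variable. If $\sum\mu_j=d$, we have exact functors
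\[\Delta:\pe_\mu\ra\pe_d,\qquad \cro_\mu:\pe_d\ra\pe_\mu,\]
where $\Delta G(V):=G(V,\ldots,V)$ and $\cro_\mu F$ is the component of multidegree $\mu$ of $F(V_1\oplus\ldots\oplus V_r)$. They are adjoint on both sides.

For an algebra $B$ of finite global dimension, $\se:=B^*\ot_B^{\mathbf L}-$ is a Serre functor [BK] on the derived category. That is, it is a self--equivalence with natural isomorphisms $\Hom(X,Y)^*\simeq\Hom(Y,\se X)$. (The functor denoted by $\se$ in [C2] is the inverse of ours.) We need the following standard properties, for the categories $\pe_\mu$ and their finite products.
\begin{itemize}
\item[(S1)] $\se$ takes the projective cover of a simple object to its injective hull. Hence $\se Q\simeq Q^{\#}$ for $Q$ projective.
\item[(S2)] For a module $F$ we have $H^{-s}(\se F)\simeq\Ext^s_B(F,B)^*$. If $F\neq0$, the cohomology of $\se F$ therefore lies in nonpositive degrees, and its lowest nonzero degree is $-\pd F$, where $\pd$ is the projective dimension.
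\item[(S3)] $\se(X\boxtimes Y)\simeq\se X\boxtimes\se Y$, naturally in $X$ and $Y$.
\item[(S4)] Let $\ce$ be a triangulated functor with left and right adjoints $\ke^l,\ke^r$. Then $\ke^l\simeq\ke^r[n]$ if and only if $\se\ce\simeq\ce\se[n]$.
\end{itemize}
The last property follows from the Yoneda lemma, since
\begin{align*}
\Hom(Y,\se\ce X)&\simeq\Hom(X,\ke^rY)^*,\\
\Hom(Y,\ce\se X[n])&\simeq\Hom(X,\ke^lY[-n])^*.
\end{align*}
By (S4), both $\Delta$ and $\cro_\mu$ commute with $\se$. Together with (S3) this gives natural isomorphisms
\begin{equation}\label{comm}
\cro_\mu\se X\simeq\se\cro_\mu X,\qquad \se(X\ot Y)\simeq\se X\ot\se Y.
\end{equation}
Our starting point is the following result.

\begin{theo}[{[C1, Th.~2.1]}]
The adjoints of the functor $(-)^{(i)}:\dep_d\ra\dep_{p^id}$ satisfy $\ke^l\simeq\ke^r[2(p^i-1)d]$. Equivalently, by {\rm (S4)}, there is a natural isomorphism $\se(X^{(i)})\simeq(\se X)^{(i)}[2(p^i-1)d]$.
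\end{theo}

We shall use different twists simultaneously. Let $A(d,m)$ be the set of sequences $\ba=(a_0,\ldots,a_\ell)$ of nonnegative integers, where $\ell=\lfloor\log_pd\rfloor$, such that
\[\sum_i p^ia_i=d,\qquad\sum_ia_i=m.\]
For $\ba\in A(d,m)$ we define $\ce_\ba:\pe_\ba\ra\pe_d$ by
\[\ce_\ba G(V):=G(V,V^{(1)},\ldots,V^{(\ell)}).\]
We collect these into a single functor
\[\ce_m:\qu_m:=\prod_{\ba\in A(d,m)}\pe_\ba\ra\pe_d,\qquad (G_\ba)\mapsto\bigoplus_\ba\ce_\ba G_\ba.\]
It is exact, faithful, and commutes with $(-)^{\#}$. If $A(d,m)$ is empty, then $\qu_m=0$.

\begin{prop}
On the derived category of $\qu_m$ there is an isomorphism of functors $\se\ce_m\simeq\ce_m\se[2(d-m)]$.
\end{prop}
\pf Fix $\ba\in A(d,m)$ and put $n=2(d-m)=2\sum(p^i-1)a_i$. Let $G_i$ be a projective generator of $\pe_{a_i}$ and let $G=G_0\boxtimes\ldots\boxtimes G_\ell$. By (\ref{comm}), Theorem 2.1 and (S3),
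\[\se\ce_\ba G\simeq\bigotimes_i\se(G_i^{(i)})\simeq\Big(\bigotimes_i(\se G_i)^{(i)}\Big)[n]\simeq\ce_\ba\se G[n].\]
These isomorphisms commute with the action of $\operatorname{End}(G)=\bigotimes_i\operatorname{End}(G_i)$, and $G$ is a projective generator of $\pe_\ba$. Each of $\se\ce_\ba$ and $\ce_\ba\se[n]$ is the derived tensor product with a complex of bimodules, namely its value on $G$. By the display and (S1), these two complexes have cohomology only in degree $-n$, and their cohomology bimodules are isomorphic. Hence they are isomorphic in the derived category of bimodules.\qed

By an {\em $r$--composition} we mean a sequence of $r$ positive integers with sum $d$. The {\em Eilenberg--MacLane degree} $e(X)$ of a nonzero $X\in\dep_d$ is the largest $r$ such that $\cro_\mu X\neq0$ for some $r$--composition $\mu$. We put $e(0)=0$. Thus $e(X)$ is the maximum of the numbers $e(H^jX)$, and by (\ref{comm})
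\[e(\se X)=e(X)=e(X^{\#}).\]
The functors $F$ with $e(F)\leq m$ form a subcategory $\pe_d^{\leq m}$ closed under subobjects, quotients and extensions.

In the rest of this section $1\leq m\leq d$. The next two lemmas are essentially known (compare [Ku], [T2, Sect.~3] and Pirashvili's vanishing lemma [FS, Th.~2.13]). We prove them in the form we need.

\begin{lem}
Let $e(F)\leq m$ and let $\mu$ be an $m$--composition. If $\mu=(p^{r_1},\ldots,p^{r_m})$, then
\[\cro_\mu F\simeq\cro_\mu F(\ka,\ldots,\ka)\ot\big(I^{(r_1)}\boxtimes\ldots\boxtimes I^{(r_m)}\big).\]
If some $\mu_j$ is not a power of $p$, then $\cro_\mu F=0$.
\end{lem}
\pf We have $\cro_\nu F=0$ whenever $\nu$ arises from $\mu$ by splitting one part into two positive parts. Hence $\cro_\mu F$ is additive in each variable. For the same reason, and by adjunction, the Yoneda map
\[\cro_\mu F(\ka,\ldots,\ka)\ot\big(\Gamma^{\mu_1}\boxtimes\ldots\boxtimes\Gamma^{\mu_m}\big)\ra\cro_\mu F\]
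kills, in each variable, the images of the multiplications $\Gamma^b\ot\Gamma^c\ra\Gamma^{\mu_j}$ with $b,c>0$. The quotient of $\Gamma^{\mu_j}$ by these images is $I^{(r)}$ if $\mu_j=p^r$, and is zero if $\mu_j$ is not a power of $p$. The induced map goes between functors additive in each variable and is bijective at $(\ka,\ldots,\ka)$. So it is an isomorphism.\qed

For $\ba\in A(d,m)$ we put
\[J_\ba:=I^{a_0}\boxtimes\ldots\boxtimes I^{a_\ell},\qquad T_\ba:=\ce_\ba J_\ba=\bigotimes_i\big(I^{(i)}\big)^{\ot a_i},\]
and $J_m:=\bigoplus_\ba J_\ba\in\qu_m$, $T_m:=\ce_mJ_m=\bigoplus_\ba T_\ba$. All these objects are self--dual and $J_m$ is projective, so Proposition 2.2 gives
\begin{equation}\label{st}
\se T_\ba\simeq T_\ba[2(d-m)].
\end{equation}
Let $\mu(\ba)=(p^{r_1},\ldots,p^{r_m})$ be the nondecreasing $m$--composition in which $p^i$ occurs $a_i$ times. With $v_1,\ldots,v_m$ the standard basis of $\ka^m$, we put
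\[t_\ba:=v_1^{(r_1)}\ot\ldots\ot v_m^{(r_m)}\in T_\ba(\ka^m).\]

\begin{lem}\mbox{}
\begin{enumerate}
\item The functor $\ce_m$ takes values in $\pe_d^{\leq m}$.
\item $T_m$ is projective and injective in $\pe_d^{\leq m}$. For $F\in\pe_d^{\leq m}$, each of the conditions $\Hom(T_m,F)=0$ and $\Hom(F,T_m)=0$ is equivalent to $e(F)<m$.
\item If $Y\in\dep_d$ and $e(Y)<m$, then $\Hom(T_m,Y)=0=\Hom(Y,T_m)$.
\item The map $\Hom_{\qu_m}(G,G')\ra\Hom_{\pe_d}(\ce_mG,\ce_mG')$ is bijective if $G'$ is projective or $G$ is injective. Every projective of $\qu_m$ embeds in some $J_m^{\oplus x}$.
\end{enumerate}
\end{lem}
\pf (1) Let $G\in\pe_\ba$. We decompose $\ce_\ba G(V_1\oplus\ldots\oplus V_r)$ according to the degree $c_{ij}$ in the summand $V_j^{(i)}$ of the $i$th argument of $G$. Here $\sum_jc_{ij}=a_i$, and the piece indexed by the matrix $(c_{ij})$ has degree $\sum_ip^ic_{ij}$ in $V_j$. The entries of the matrix add up to $m$, so for $r>m$ it has a zero column.

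(2) Let $w_\ba(F):=\cro_{\mu(\ba)}F(\ka,\ldots,\ka)$ be the weight space of weight $\mu(\ba)$ in $F(\ka^m)$. For $F\in\pe_d^{\leq m}$, adjunction and Lemma 2.3 give an isomorphism
\[\Hom(T_\ba,F)\simeq\Hom\big(I^{(r_1)}\boxtimes\ldots\boxtimes I^{(r_m)},\cro_{\mu(\ba)}F\big)\simeq w_\ba(F),\]
which is evaluation on $t_\ba$. The functors $w_\ba$ are exact. By Lemma 2.3 they all vanish on $F$ if and only if $e(F)<m$, since the vanishing of $\cro_\mu F$ does not depend on the order of the parts of $\mu$. The remaining assertions follow by Kuhn duality.

(3) This follows by adjunction, as $\cro_{\mu(\ba)}Y=0$.

(4) Take $r=m$ in the decomposition from (1). If $(c_{ij})$ has no zero column, then every column has a single nonzero entry, equal to $1$. Such a matrix is determined by the multidegree of its piece, which is a permutation of $\mu(\ba)$. Therefore $w_\bb(\ce_\ba G)=0$ for $\bb\neq\ba$, and $w_\ba(\ce_\ba G)$ is naturally the weight space of weight $(1,\ldots,1)$ in $G(\ka^{a_0},\ldots,\ka^{a_\ell})$. By the Yoneda lemma, evaluation on $v_1\ot\ldots\ot v_m$ identifies $\Hom(J_\ba,G)$ with the latter space. For $G=J_\ba$ this vector corresponds to $t_\ba$. Comparing with (2), we see that
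\[\Hom(J_m,G)\ra\Hom(T_m,\ce_mG)\]
is bijective for all $G\in\qu_m$. By Kuhn duality, the map in (4) is bijective for $G'=J_m$.

The class of those $G'$ for which it is bijective for all $G$ is closed under finite sums, summands and kernels. So it contains the invariants of $J_\ba$ under any Young subgroup of $\Sigma_\ba:=\prod_i\Sigma_{a_i}$. These invariants are the tensor products of divided powers, and they form a family of projective generators. This proves both claims about projectives. The claim about injectives is dual.\qed

We can now locate the highest nonzero cohomology of $\se F$. In view of [T1], the first part of the following theorem is a counterpart of the vanishing bound of Dold and Puppe [DP] for derived functors of polynomial functors.

\begin{theo}
Let $F\in\pe_d$ and $e(F)\leq m$.
\begin{enumerate}
\item $H^j(\se F)=0$ for $j>-2(d-m)$.
\item For every $m$--composition $\mu$ we have $\cro_\mu\se F\simeq\cro_\mu F[2(d-m)]$. In particular, if $e(F)=m$, then $e(H^j(\se F))=m$ holds exactly for $j=-2(d-m)$.
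\end{enumerate}
\end{theo}
\pf By Theorem 2.1, $\se I^{(r)}\simeq I^{(r)}[2(p^r-1)]$. So the second part follows from (\ref{comm}), (S3) and Lemma 2.3.

We prove the first part by induction on $m$, starting from the trivial case $m=0$. For fixed $m$ we use descending induction on $j$, for all $F\in\pe_d^{\leq m}$ at once. The claim holds for $j>0$ by (S2). Let $j>-2(d-m)$. Consider the evaluation map $T_m\ot\Hom(T_m,F)\ra F$, with kernel $F'$, image $F''$ and cokernel $N$. Since $T_m$ is projective in $\pe_d^{\leq m}$, we have $\Hom(T_m,N)=0$. Thus $e(N)<m$, and $H^j(\se N)=0$ by the induction on $m$. Next, $H^j(\se T_m)=0$ by (\ref{st}), and $H^{j+1}(\se F')=0$ by the induction on $j$. The long exact sequences give first $H^j(\se F'')=0$ and then $H^j(\se F)=0$.\qed

\section{Poincar\'e functors}
By Theorem 2.5 and (S2), every nonzero $F\in\pe_d$ satisfies $\pd F\geq2(d-e(F))$. Poincar\'e duality turns out to be the case of equality.

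\begin{theo}
Let $P\in\pe_d$ be nonzero and let $n$ be an integer. The following conditions are equivalent.
\begin{enumerate}
\item $P$ is a Poincar\'e functor of dimension $n$.
\item $\dim\Ext^s_{\pe_d}(P,F)=\dim\Ext^{n-s}_{\pe_d}(P,F^{\#})$ for all $F\in\pe_d$ and all integers $s$.
\item $\Ext^s_{\pe_d}(P,F)=0$ for all projective $F$ and all $s\neq n$. In other words, $\se P$ has cohomology only in degree $-n$.
\item $n=\pd P=2(d-e(P))$.
\item $n=2(d-m)$ and $P\simeq\ce_mQ$, for some $m$ and some projective $Q\in\qu_m$.
\item $P$ is a direct sum of functors $P_0\ot P_1^{(1)}\ot\ldots\ot P_\ell^{(\ell)}$, where $P_i\in\pe_{a_i}$ is projective, $\sum p^ia_i=d$ and $2\sum(p^i-1)a_i=n$. The sequence $(a_i)$ may depend on the summand.
\end{enumerate}
\end{theo}
\pf Conditions (5) and (6) are equivalent by the description of the projectives in $\pe_\ba$. The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) holds because the Kuhn dual of a projective is injective. The implication (3)$\Rightarrow$(4) follows from (S2) and Theorem 2.5(2).

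(4)$\Rightarrow$(5). Let $m=e(P)$. By (S2) the cohomology of $\se P$ lies in degrees $\geq-n$, and by Theorem 2.5 it lies in degrees $\leq-n$. So $\se P\simeq D[n]$ for some $D\in\pe_d$. If $N\in\pe_d$ has $e(N)<m$, then by Theorem 2.5 the cohomology of $\se N$ lies in degrees $\leq-n-2$. Since $\se$ is an equivalence, we obtain
\begin{equation}\label{depth}
\Ext^s(N,P)\simeq\Hom(\se N,D[n+s])=0\qquad\mbox{for }s=0,1.
\end{equation}

We use this to find a copresentation of $P$, as one does in the theory of dominant dimension. For $F\in\pe_d^{\leq m}$ consider the map $F\ra T_m^{\oplus x}$ whose components form a basis of $\Hom(F,T_m)$. Its kernel $N$ satisfies $\Hom(N,T_m)=0$, because $T_m$ is injective in $\pe_d^{\leq m}$. Hence $e(N)<m$. Thus $F$ embeds in some $T_m^{\oplus x}$ as soon as $\Hom(N,F)=0$ for all $N$ with $e(N)<m$.

By (\ref{depth}) this applies to $P$. It also applies to the cokernel $P'$ of the embedding $P\ra T_m^{\oplus x}$, since for $e(N)<m$ both outer terms of the exact sequence
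\[\Hom(N,T_m^{\oplus x})\ra\Hom(N,P')\ra\Ext^1(N,P)\]
vanish. We get an exact sequence
\[0\ra P\ra T_m^{\oplus x}\ra T_m^{\oplus y}.\]
By Lemma 2.4(4), the last map is $\ce_m(f)$ for some $f:J_m^{\oplus x}\ra J_m^{\oplus y}$. Therefore $P\simeq\ce_mQ$ with $Q=\ker f$. Now Proposition 2.2 gives $\ce_m\se Q\simeq D$. As $\ce_m$ is exact and faithful, $\se Q$ has cohomology only in degree $0$. By (S2), $Q$ is projective.

(5)$\Rightarrow$(1). By Proposition 2.2 and (S1), $\se P\simeq\ce_m(Q^{\#})[n]\simeq P^{\#}[n]$. Hence, naturally in $F$,
\[\Ext^s(P,F)\simeq\Hom(F[s],\se P)^*\simeq\Ext^{n-s}(F,P^{\#})^*\simeq\Ext^{n-s}(P,F^{\#})^*.\]
\qed

We turn to simple functors. Let $L_\lambda$ be the simple functor whose highest weight is the partition $\lambda$. One can write $\lambda=\sum_ip^i\lambda^i$ in a unique way with all $\lambda^i$ $p$--restricted, and Steinberg's theorem [Ja, II.3.17] says that $L_\lambda\simeq\bigotimes_iL_{\lambda^i}^{(i)}$. Two simple objects of $\pe_d$ lie in the same block if and only if their partitions have the same $p$--core [Do]. A simple projective is also injective, by self--duality, so it is alone in its block. Conversely, a simple functor which is alone in its block is projective, since it has no self--extensions. Thus $L_\nu$ is projective if and only if $\nu$ is a $p$--core. Note that $p$--cores are $p$--restricted.

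For a simple functor it is enough to test duality against simple functors. This gives the exact range of validity of the symmetry found in [C1, Cor.~3.3] and [C2, Cor.~2.4].

\begin{cor}
For a partition $\lambda$ of $d$ and an integer $n$, the following conditions are equivalent.
\begin{enumerate}
\item $\dim\Ext^s_{\pe_d}(L_\lambda,L_\nu)=\dim\Ext^{n-s}_{\pe_d}(L_\lambda,L_\nu)$ for all $\nu$ and all integers $s$.
\item $L_\lambda$ is a Poincar\'e functor of dimension $n$.
\item Every $\lambda^i$ is a $p$--core, and $n=2\sum_i(p^i-1)|\lambda^i|$.
\end{enumerate}
\end{cor}
\pf The implication (2)$\Rightarrow$(1) holds because $L_\nu$ is self--dual. Assume (1). Then the minimal projective resolution of $L_\lambda$ has length $n$, and its last term is the projective cover of $L_\lambda$. By (S1) and (S2), $H^{-n}(\se L_\lambda)$ is a nonzero subobject of the injective hull of $L_\lambda$. So it contains $L_\lambda$, and Theorem 2.5(2) forces $n=2(d-e(L_\lambda))$. Thus condition (4) of Theorem 3.1 holds, which gives (2).

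The implication (3)$\Rightarrow$(2) follows from Steinberg's theorem and Theorem 3.1. Conversely, if (2) holds, then $L_\lambda\simeq\bigotimes_iP_i^{(i)}$ with $P_i\in\pe_{a_i}$ projective and $n=2\sum(p^i-1)a_i$. Each $P_i$ must be simple, so $P_i\simeq L_{\nu^i}$ for a $p$--core $\nu^i$. Comparing highest weights we get $\lambda=\sum p^i\nu^i$, whence $\lambda^i=\nu^i$.\qed

Condition (3) of Theorem 3.1, combined with Theorem 2.1 and (S2), also gives the optimal hypothesis in [C1, Th.~3.2].
\begin{exa}
For nonzero $P\in\pe_d$, the twist $P^{(i)}$ is a Poincar\'e functor of dimension $2(p^i-1)d$ if and only if $P$ is projective.
\end{exa}
A single row of length less than $p$ is a $p$--core. So Corollary 3.2 applies to $\lambda=(d)$ for every $d$, although $L_{(d)}$ is not a Frobenius twist when $p\nmid d$.
\begin{exa}
The socle $L_{(d)}$ of $S^d$ is a Poincar\'e functor of dimension $2(d-s_p(d))$, where $s_p(d)$ is the sum of the $p$--adic digits of $d$.
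\end{exa}
By Totaro's theorem [To], this number is the global dimension of $\pe_d$.

\section{Calabi--Yau objects}
For complexes the condition $\se X\simeq X^{\#}[n]$ is too weak to lead to a list. Indeed, $X\mapsto(\se X)^{\#}[n]$ is an involution on isomorphism classes, so every complex is a direct summand of one which satisfies it. We consider instead the condition $\se X\simeq X[n]$. It means that, naturally in $Y\in\dep_d$,
\[\Hom(X,Y[s])\simeq\Hom(Y,X[n-s])^*.\]
For a self--dual functor this is again Poincar\'e duality.

Let $\mathcal T_m\subset\dep_d$ be the thick subcategory generated by $T_m$. The isomorphisms (\ref{st}) do not automatically pass to cones. We therefore show that they can be realized by a natural transformation defined on all of $\dep_d$. Transformations of this kind were constructed for category $\mathcal O$ in [Ma], following an idea of Elias and Hogancamp.

\begin{theo}
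Let $1\leq m\leq d$ and $n=2(d-m)$. There is a natural transformation $\se\ra\id[n]$ of functors on $\dep_d$ which is an isomorphism on $\mathcal T_m$. In particular, $\mathcal T_m$ is Calabi--Yau of dimension $n$, in the sense that $[n]$ is a Serre functor on it.
\end{theo}
\pf By the Yoneda lemma, $\Hom(\Gamma^d,T_\ba)\simeq T_\ba(\ka)$ is one--dimensional. It is spanned by the map $q_\ba$ with $q_\ba(v^{\ot d})=v^{(r_1)}\ot\ldots\ot v^{(r_m)}$. The transformation will come from the following class.

\begin{lem}
There is $\omega\in\Ext^n_{\pe_d}(S^d,\Gamma^d)$ such that $(q_\ba)_*\omega\in\Ext^n_{\pe_d}(S^d,T_\ba)$ is nonzero for every $\ba\in A(d,m)$.
\end{lem}
\noindent{\bf Proof of the Lemma: }
Let $Z$ be the simplicial vector space whose normalized chain complex is $\ka$ placed in homological degree $2$. The main theorem of Touz\'e [T1] provides isomorphisms, natural in $F\in\pe_c$,
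\begin{equation}\label{touze}
\Ext^s_{\pe_c}(S^c,F)\simeq\pi_{2c-s}F(Z).
\end{equation}
It thus suffices to find, for each $\ba\in A(d,m)$, a class in $\pi_{2m}\Gamma^d(Z)$ which is not killed by $q_\ba$ but is killed by $q_\bb$ for all other $\bb\in A(d,m)$. The sum of these classes will be $\omega$.

Let $\rho_i:\Gamma^{p^i}\ra I^{(i)}$ be the canonical epimorphism. The normalized complex of $Z^{(i)}\simeq Z$ is concentrated in degree $2$, and that of $\Gamma^{p^i}(Z)$ vanishes in degrees $0$ and $1$. So, by the Dold--Kan correspondence, $\rho_i:\Gamma^{p^i}(Z)\ra Z^{(i)}$ has a simplicial linear section. Multiplying these sections in the commutative algebra $\Gamma^*(Z)$ gives a simplicial map
\[\sigma:\bigotimes_iS^{a_i}(Z^{(i)})\ra\Gamma^d(Z).\]

To compute $q_\bb\sigma$, write $\mu(\ba)=(p^{r_1},\ldots,p^{r_m})$ and consider the composite
\[\Gamma^{p^{r_1}}\ot\ldots\ot\Gamma^{p^{r_m}}\stackrel{\rm mult}{\ra}\Gamma^d\stackrel{q_\bb}{\ra}T_\bb.\]
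By the Yoneda lemma it corresponds to the component of weight $\mu(\ba)$ of $q_\bb((v_1+\ldots+v_m)^{\ot d})$. In a basis tensor of this weight each $v_j$ occurs, hence occurs exactly once. So this component is zero for $\bb\neq\ba$, and equals $\sum_{\tau\in\Sigma_\ba}\tau t_\ba$ for $\bb=\ba$. In the latter case the composite is $(\sum_\tau\tau)\circ(\rho_{r_1}\ot\ldots\ot\rho_{r_m})$. It follows that $q_\bb\sigma=0$ for $\bb\neq\ba$, and that $q_\ba\sigma$ is the tensor product of the norm maps $S^{a_i}(Z^{(i)})\ra(Z^{(i)})^{\ot a_i}$.

The norm $S^a(Z)\ra Z^{\ot a}$ is nonzero on $\pi_{2a}$. Indeed, by (\ref{touze}) the induced map is $\Hom(S^a,S^a)\ra\Hom(S^a,I^a)$, which sends the identity to the norm. By the Eilenberg--Zilber and K\"unneth theorems, $q_\ba\sigma$ is nonzero on $\pi_{2m}$. So the image of $\pi_{2m}(\sigma)$ contains the required class.\qed

For $Y\in\dep_d$ define a triangulated functor $\mathbf H_Y$ on $\dep_d$ by
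\[\mathbf H_Y(X)(V):=\RHom(Y,X_V)\simeq\RHom(Y_{V^*},X).\]
We have $\mathbf H_{\Gamma^d}\simeq\id$ by the Yoneda lemma, and $\mathbf H_{S^d}\simeq\se^{-1}$ (see [Kr] or [C2, Th.~2.2]). Represent $\omega$ by a chain map from a projective resolution of $S^d$ to $\Gamma^d[n]$. It induces a morphism of triangulated functors
\[\beta:\id[-n]\ra\mathbf H_{S^d}.\]
Since $(T_\ba)_V\simeq T_\ba(V)\ot T_\ba$, the value of $\beta_{T_\ba}$ at $V$ is the tensor product of $T_\ba(V)$ with
\[\omega^*:\RHom(\Gamma^d,T_\ba)[-n]\ra\RHom(S^d,T_\ba).\]
The target is $(\se^{-1}T_\ba)(\ka)$. By (\ref{st}), both sides therefore have one--dimensional cohomology, placed in degree $n$. By Lemma 4.2, $\omega^*$ is a quasi--isomorphism. The objects on which $\beta$ is invertible form a thick subcategory, so $\beta$ is invertible on $\mathcal T_m$. Applying $\se[n]$ to $\beta$ gives the required transformation.\qed

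There are no other Calabi--Yau objects, not even fractional ones.

\begin{theo}
Let $X\in\dep_d$ be nonzero and let $m=e(X)$. The following conditions are equivalent.
\begin{enumerate}
\item $\se^rX\simeq X[n]$ for some integers $r\geq1$ and $n$.
\item $\Hom(X,Y)=0$ for all $Y\in\dep_d$ with $e(Y)<m$.
\item $X\in\mathcal T_m$.
\item $\se X\simeq X[2(d-m)]$.
\end{enumerate}
\end{theo}
\pf The implication (3)$\Rightarrow$(4) is Theorem 4.1, and (4)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(2). Choose an $m$--composition $\mu$ with $\cro_\mu X\neq0$. By Theorem 2.5(2), $\se$ acts as $[2(d-m)]$ on each cohomology object of $\cro_\mu X$. The truncation triangles then show that $\se^r$ lowers the highest nonzero cohomological degree of $\cro_\mu X$ by exactly $2r(d-m)$. Hence $n=2r(d-m)$.

Suppose that $e(Y)<m$ and that the cohomology of $Y$ lies in degrees $\leq t$. By Theorem 2.5(1), each application of $\se$ lowers this bound by at least $2(d-m+1)$. So the cohomology of $\se^{rj}Y[-nj]$ lies in degrees $\leq t-2rj$. Taking $j$ large we get
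\[\Hom(Y,X)\simeq\Hom(\se^{rj}Y[-nj],X)=0.\]
Since $e(\se^{-1}Y)<m$ as well, $\Hom(X,Y)\simeq\Hom(\se^{-1}Y,X)^*=0$.

(2)$\Rightarrow$(3). Let $\mathcal U$ be the triangulated subcategory of those $W$ with $e(W)\leq m$ such that $\Hom(W,Y)=0$ whenever $e(Y)<m$. It contains $X$, and it contains $\mathcal T_m$ by Lemma 2.4. Let $W\in\mathcal U$ have cohomology in degrees $\leq t$. Consider the sum of the counits
\[R:=\bigoplus_\mu\Delta\cro_\mu W\ra W\]
over all $m$--compositions $\mu$. The cohomology of $R$ lies in degrees $\leq t$, and by Lemma 2.3 it consists of direct sums of the functors $T_\ba$. Thus $R\in\mathcal T_m$.

Let $N$ be the cokernel of $H^tR\ra H^tW$. The counit indexed by $\mu$ becomes a split epimorphism after applying $\cro_\mu$, so $e(N)<m$. The canonical map $W\ra N[-t]$ is therefore zero. As it is onto on $H^t$, we get $N=0$. Consequently the cone of $R\ra W$ is an object of $\mathcal U$ with cohomology in degrees $\leq t-1$.

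Starting from $W=X$ and iterating, we obtain by the octahedral axiom triangles
\[R_j\ra X\ra X_j\ra R_j[1],\]
where $R_j\in\mathcal T_m$ and the cohomology of $X_j$ lies in degrees $\leq t-j$. Since $X$ is isomorphic to a bounded complex of projectives, the map $X\ra X_j$ is zero for large $j$. Then $X$ is a direct summand of $R_j$.\qed

For functors no cones are needed.
\begin{cor}
Let $F\in\pe_d$ be nonzero and let $m=e(F)$. The following conditions are equivalent.
\begin{enumerate}
\item $\se F\simeq F[2(d-m)]$.
\item Each of $\se F$ and $\se^2F$ has cohomology in a single degree.
\item $F$ is a direct summand of some $T_m^{\oplus x}$.
\end{enumerate}
\end{cor}
\pf The implication (3)$\Rightarrow$(1) follows from Theorem 4.1, and (1)$\Rightarrow$(2) is clear. Assume (2). By Theorem 3.1, $F\simeq\ce_mQ$ with $Q$ projective. Then $\se F\simeq\ce_m(Q^{\#})[2(d-m)]$ and $\se^2F\simeq\ce_m\se(Q^{\#})[4(d-m)]$. By Theorem 2.5(2), the cohomology of $\se^2F$ must lie in degree $-4(d-m)$. So $Q^{\#}$ is projective by (S2). Hence $Q$ is injective, and its embedding in $J_m^{\oplus x}$ from Lemma 2.4(4) splits.\qed

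\section{Shifted adjoints}
We now ask which functors can replace the Frobenius twist in Theorem 2.1. Let $\mathcal A$ be the category of modules over an arbitrary finite dimensional algebra $B$. An exact $\ka$--linear functor between such categories has both adjoints, by the Eilenberg--Watts theorem. We call it {\em ambidextrous} if these adjoints are isomorphic. For an exact $\ka$--linear functor $\ce:\mathcal A\ra\pe_d$, let $\ke^l,\ke^r:\dep_d\ra\mathcal{DA}$ be the derived functors of its left and right adjoints. They preserve boundedness, because $\pe_d$ has finite global dimension, and they are adjoint to $\ce$ on the derived categories. The next theorem says that a shift between them always comes from Frobenius twists.

\begin{theo}
Let $\ce:\mathcal A\ra\pe_d$ be a nonzero exact $\ka$--linear functor and let $n$ be an integer. Then $\ke^l\simeq\ke^r[n]$ if and only if
\[n=2(d-m)\qquad\mbox{and}\qquad\ce\simeq\ce_m\circ\Phi\]
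for some $m$ and some ambidextrous functor $\Phi:\mathcal A\ra\qu_m$.
\end{theo}
\pf Let $\ke^l_m,\ke^r_m$ be the derived adjoints of $\ce_m$. By Proposition 2.2 and (S4), $\ke^l_m\simeq\ke^r_m[2(d-m)]$. If $\Phi$ has a two--sided adjoint $\Psi$, then $\Psi$ is exact, and the derived adjoints of $\ce_m\Phi$ are $\Psi\ke^l_m$ and $\Psi\ke^r_m$. This proves sufficiency.

Conversely, assume $\ke^l\simeq\ke^r[n]$ and put $P=\ce(B)\neq0$. For projective $F\in\pe_d$ and $s\neq n$ we have
\[\Ext^s(P,F)\simeq H^s(\ke^rF)\simeq H^{s-n}(\ke^lF)=0.\]
By Theorem 3.1, $n=2(d-m)$ and $P\simeq\ce_mQ$ with $Q$ projective. By Lemma 2.4(4), the right action of $B$ on $P$ comes from an action on $Q$. Put $\Phi:=Q\ot_B-$. Then $\ce_m\Phi\simeq P\ot_B-\simeq\ce$, and $\Phi$ is exact because $\ce_m$ is exact and faithful.

The right adjoint $\Psi=\Hom(Q,-)$ of $\Phi$ is exact. So it has a right adjoint $\Phi'$, which preserves injectives. It remains to show that $\Phi'\simeq\Phi$. We have
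\[\ke^l\simeq\ke^r[n]\simeq\Psi\ke^r_m[n]\simeq\Psi\ke^l_m.\]
Restrict this to $\pe_d$, take $H^0$, and pass to right adjoints. The result is an isomorphism $\ce_m\Phi'\simeq\ce\simeq\ce_m\Phi$. For an injective $E\in\mathcal A$, Lemma 2.4(4) shows that its value on $E$ comes from a unique map $\Phi'E\ra\Phi E$. This map is invertible and natural in $E$, since $\ce_m$ is exact and faithful. Thus the left exact functors $\Phi'$ and $\Phi$ are isomorphic on injectives, and hence everywhere.\qed

For precomposition functors the answer can be made explicit.

\begin{theo}
Let $G\in\pe_c$ be nonzero, where $c\geq1$, and let $m=e(G)$. Let $\ce:\pe_d\ra\pe_{dc}$ be the functor $F\mapsto F\circ G$. Then $\ke^l\simeq\ke^r[n]$ if and only if $n=2d(c-m)$ and one of the following holds:
\begin{enumerate}
\item $d<p$, and $G$ is a direct summand of a direct sum of functors $T_\ba$ with $\ba\in A(c,m)$;
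\item $d\geq p$, and $G$ is a direct sum of copies of $I^{(i)}$ for some $i\geq0$.
\end{enumerate}
\end{theo}
\pf By (S4), the condition $\ke^l\simeq\ke^r[n]$ is equivalent to a natural isomorphism
\begin{equation}\label{pleth}
\se(F\circ G)\simeq((\se F)\circ G)[n],\qquad F\in\dep_d.
\end{equation}
Assume (\ref{pleth}). Taking $F=I^d$ and using (\ref{comm}), we get $(\se^jG)^{\ot d}\simeq G^{\ot d}[jn]$ for $j=1,2$. A tensor product of nonzero functors is nonzero, so by the K\"unneth formula $\se^jG$ has cohomology only in degree $-jn/d$. By Corollary 4.4, $n=2d(c-m)$ and $G$ is a summand of a sum of functors $T_\ba$ with $\ba\in A(c,m)$.

If $d\geq p$, we also take $F=I^{(1)}\ot I^{d-p}$, for which $\se F\simeq F[2(p-1)]$. The right side of (\ref{pleth}) then lies in degree $-n-2(p-1)$. On the other hand $F\circ G=(I^{(1)}\circ G)\ot G^{\ot(d-p)}$ is a nonzero summand of a sum of functors $T_\bb$ with $\bb\in A(dc,m(d-p+1))$, because $I^{(1)}\circ T_\ba\simeq T_\ba^{(1)}$. By (\ref{st}), the left side of (\ref{pleth}) lies in degree
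\[-2\big(dc-m(d-p+1)\big)=-n-2m(p-1).\]
Hence $m=1$, and $G$ is a sum of copies of some $I^{(i)}$ by Lemma 2.3.

For the converse, suppose first that $G=U\ot I^{(i)}$. Then $F\circ G=(F_U)^{(i)}$. As $F\mapsto F_U$ is ambidextrous, the claim follows from Theorem 2.1. Finally, in case (1) the category $\pe_d$ is semisimple, its simple objects have endomorphism ring $\ka$, and $\se\simeq\id$ on $\dep_d$. So it suffices to construct (\ref{pleth}) separately for each simple $F$. Such an $F$ is a summand of $I^d$. Therefore $F\circ G$ is a summand of $G^{\ot d}$, and so of a sum of functors $T_\bb$ with $\bb\in A(dc,dm)$. Theorem 4.1 now gives $\se(F\circ G)\simeq(F\circ G)[2d(c-m)]$.\qed

\end{document}
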